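\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[title]{appendix}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand\theassumption{C\arabic{assumption}}

\def\P{\mathrm{P}}
\def\E{\mathrm{E}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\ba}{\mathbf{a}}
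\newcommand{\bx}{\mathbf{x}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\vb}{\overline{\mathbf{v}}}
\newcommand{\ind}{\mathit{1}}
\newcommand{\asarrow}{\:\to_{\rm as}\:}
\allowdisplaybreaks

\begin{document}

\title{Learning a Symmetric Nash Equilibrium in Queueing Games\\ without a Potential or Global Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simulation algorithm that converges almost surely to a single symmetric Nash equilibrium of a regenerative queueing game with finitely many actions. When the strategy affects the game only through the actions that customers draw, the sole requirement is one equilibrium at which the length and total utility of a cycle have a finite $x\log x$ moment. Any other prescribed superlinear moment will also do. We assume no potential, no continuity, and no stability at other strategies. With first moments alone, no algorithm succeeds in all games. When utilities depend on the strategy directly, a second algorithm converges to a connected set of equilibria under continuity and uniform integrability, and convergence to a point is in general impossible. These results remove the potential assumption from the convergence theorem of Ravner and Snitkovsky and weaken its moment assumptions.
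\end{abstract}

\section{Introduction}

This paper shows that an equilibrium of a queueing game can be learned by simulation under almost no condition beyond its existence. Customers arrive at a regenerative service system and choose among $k$ actions. The vector $\bu(\bp)$ of their steady-state utilities depends on the mixed strategy $\bp$ of the population, and it is rarely known in closed form.

Ravner and Snitkovsky \cite{RS} introduced a general simulation method for such games. They simulate one regeneration cycle under the current strategy, sum the utility vectors of its $L$ customers to obtain a vector $\bG$, and update by the Robbins--Monro recursion
\begin{equation}\label{eq:RM}
\bp^{(n+1)}=\pi_\Delta\big(\bp^{(n)}+\gamma_n\bG^{(n)}\big),
\end{equation}
where $\pi_\Delta$ is the projection onto the simplex $\Delta$ and $\gamma_n>0$. Their main result \cite[Theorem~5]{RS} states that $\bp^{(n)}$ converges almost surely to a set of equilibria under four assumptions:
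\begin{enumerate}[label=(A\arabic*),itemsep=0pt]
\item $\E_\bp L^2<\infty$ for every $\bp\in\Delta$;
\item $\sup_{\bp\in\Delta}\E_\bp\|\bG\|^2<\infty$;
\item the projection of $\bu$ onto the tangent space of $\Delta$ is continuous and is a gradient field;
\item $\sum_n\gamma_n=\infty$ and $\sum_n\gamma_n^2<\infty$.
\end{enumerate}

The first three are restrictive. For $k\ge3$, A3 requires a symmetry between the externalities that different actions impose on each other. A1 excludes every system that some strategy overloads. In the M/G/1 queue, A2 requires four moments of the service time, although two suffice to define the game.

We keep the cycles and the statistic $\bG$ and change the update. The method rests on one observation. If we stop a cycle after $b$ customers, the strategy enters only through at most $b$ independent draws. Truncated cycle statistics therefore have a known modulus of continuity, even where the system is unstable. This lets us reject small regions of the simplex by statistical tests, and a depth-first search through the remaining regions converges to a single equilibrium.

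\subsection{A motivating example -- A matching queue}\label{sec:motivation}

Consider a system with three waiting rooms. A customer who finds the system empty waits in the room of her choice. The next customer is matched with her, and both leave. The first customer of a pair has utility zero. If the first chose $j$ and the second chooses $i$, the second has utility $A_{ij}$, where
\[
\bA=\begin{pmatrix}0&-1&1\\1&0&-1\\-1&1&0\end{pmatrix}.
\]
Thus $L=2$, $\bG=\bA\be_I$ with $I\sim\bp$, and $\bu(\bp)=\bA\bp/2$. The unique equilibrium is $(1/3,1/3,1/3)$. Assumptions A1 and A2 hold and $\bu$ is continuous, but there is no potential.

\begin{proposition}\label{prop:RM}
In the matching queue, for every initial strategy and all step sizes satisfying A4, the recursion \eqref{eq:RM} converges to the equilibrium with probability zero.
\end{proposition}

The proof is in Appendix~\ref{app:RM}. A convergence theorem without a potential therefore needs a different update rule.

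\subsection{Outline and main results}

\textbf{Theoretical results.} Section~\ref{sec:model} describes the model and defines \emph{action-driven} games, in which the strategy matters only through the customers' draws. Our main result, Theorem~\ref{thm:main}, gives almost-sure convergence to a single equilibrium in every such game that has an equilibrium with a prescribed superlinear moment. In particular, A1 and A2 alone are sufficient in these games (Corollary~\ref{cor:A12}). Theorem~\ref{thm:pivot} treats the whole model of \cite{RS}, where utilities may also depend on $\bp$ directly. It gives convergence to a connected set of equilibria, with no potential and with uniform integrability in place of second moments. Theorem~\ref{thm:impossible} shows that no algorithm can work with first moments alone, and that none can converge to a point throughout the larger model. Proposition~\ref{prop:rate} gives a convergence rate, without convexity, whose exponent tends to the optimal value $1/2$ as the number of finite moments grows.

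\textbf{Examples and extensions.} Section~\ref{sec:applications} verifies the conditions for work-conserving systems whose service times have $2+\delta$ moments, including overloaded systems. Section~\ref{sec:observable} treats games with state information. The main proofs are in the appendices.

\subsection{Related literature}

\textbf{Simulation and learning in queueing games.} The unobservable queueing game goes back to Edelson and Hildebrand \cite{EH}; see \cite{HH} for a survey. Our model and the statistic $\bG$ are taken from \cite{RS}, which is the closest earlier work. Appendix~D of that paper proposes, as a heuristic for an unknown stability region, to truncate cycles at a growing threshold. We use this idea too. Recent work on neighboring problems includes the computation of stationary equilibria in measure-dependent Markov systems \cite{DLT} and simulated population dynamics in queues \cite{KPH}. We know of no earlier convergence theorem for general queueing games under the hypotheses used here.

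\textbf{Learning without a potential.} Non-convergence of stochastic approximations is a familiar phenomenon \cite{Pem,BH}, and Proposition~\ref{prop:RM} is an instance of it. Local methods for non-monotone stochastic variational inequalities typically use other structure, such as a weak Minty condition \cite{PFL}. Global search avoids such conditions. Foster and Young \cite{FY} test the regret of a strategy and abandon it if it fails. Germano and Lugosi \cite{GL} obtain almost-sure convergence from this idea in generic finite games, and \cite{VW} applies stochastic search to simulation-based games. Our main algorithm also tests and rejects. Unlike regret testing it is centralized, but it needs no genericity and allows unbounded or undefined payoffs.

\textbf{Fixed points and estimation.} Our second algorithm is the simplicial homotopy method of Eaves \cite{Eaves}, which builds on Scarf \cite{Scarf}, run with estimated labels. The reduction of fixed-point problems to finding a branch of a tree is known from computable analysis \cite{BLMP}. The reweighting in our tests is the likelihood-ratio method of simulation \cite{RuS}. Hiding a change of mean in a rare event, as we do in Theorem~\ref{thm:impossible}, goes back to Bahadur and Savage \cite{BS}; see also \cite{DP}.

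\subsection{Notation}

Vectors are bold, $'$ denotes transposition, $\be_i$ is the $i$-th unit vector, and $\be=\sum_i\be_i$. We write $\|\cdot\|$ for the maximum norm, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the other usual norms, and $\ind(\cdot)$ for an indicator. Convergence to a set means that the distance to it tends to zero, and $\asarrow$ denotes almost-sure convergence. Results of \cite{RS} are numbered as in its arXiv version.

\section{Model and preliminaries}\label{sec:model}

\textbf{The model.} Customers arrive according to a renewal process with rate $\lambda\in(0,\infty)$. Each draws an action from $\{1,\dots,k\}$, independently, according to a strategy $\bp\in\Delta$. Let $X_j\in\mathbb{R}_+^d$ be the state found by customer $j$, with $X_1=0$. The cycle length is $L=\inf\{n\ge1\mid X_{n+1}=0\}$, which may be infinite. The system regenerates when a customer finds it empty. Thus, given the past, a cycle simulated under $\bp$ has a law $\P_\bp$ that depends only on $\bp$.

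Let $\vb(x)\in\mathbb{R}^k$ list the expected utilities of the actions for a customer who finds state $x$. This function may depend on $\bp$. Define
\[
\bG=\sum_{j=1}^L\vb(X_j),\qquad W=L+\|\bG\|,
\]
with $\bG=\mathbf{0}$ and $W=\infty$ if $L=\infty$. We call $\bp$ \emph{stable} if $\E_\bp W<\infty$. For such a strategy we set
\[
\ell(\bp)=\E_\bp L\ge1,\qquad \bg(\bp)=\E_\bp\bG,\qquad \bu(\bp)=\bg(\bp)/\ell(\bp).
\]
By the regenerative ratio formula, $\bu(\bp)$ is the stationary expectation of $\vb$ whenever that expectation exists, as is assumed throughout \cite{RS}.

\textbf{Equilibrium strategy.} For $\bz\in\mathbb{R}^k$ let $\Gamma(\bp,\bz)=\max_i z_i-\bp'\bz\ge0$. We will often use the bound
\begin{equation}\label{eq:gap}
|\Gamma(\bp,\bz)-\Gamma(\tilde\bp,\tilde\bz)|\le 2\|\bz-\tilde\bz\|+\|\bz\|\,\|\bp-\tilde\bp\|_1 .
\end{equation}

\begin{definition}
A stable strategy $\bp$ is an \emph{$\epsilon$-equilibrium} if $\Gamma(\bp,\bu(\bp))\le\epsilon$, and a \emph{symmetric Nash equilibrium} if this holds with $\epsilon=0$. The set of equilibria is denoted by $\mathcal{E}$.
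\end{definition}

Since $\Gamma(\bp,\bu(\bp))=\Gamma(\bp,\bg(\bp))/\ell(\bp)$, the equilibrium condition can be checked with $\bg$ in place of $\bu$.

\begin{definition}
A game is \emph{action-driven} if a cycle is generated from iid actions $I_1,I_2,\ldots\sim\bp$ and an independent random element $\omega$, as follows. The law of $\omega$ does not depend on $\bp$. For each $n$, both $\ind(L=n)$ and $\bG\cdot\ind(L=n)$ are measurable functions of $(\omega,I_1,\dots,I_n)$ that do not depend on $\bp$.
\end{definition}

Here $\omega$ collects inter-arrival times, service times, and all other primitives. The parallel-queue and selective-routing games of \cite[Section~4]{RS} are action-driven, and so is the matching queue.

\begin{example}
In the unobservable M/G/1 queue, a customer joins with probability $p_1$ and otherwise balks. The state is the workload and the service time $Y$ has mean $1/\mu$. With reward $R>0$ and waiting cost $C>0$, we have $\vb(x)=(R-C(x+1/\mu),0)$. This game is action-driven. If $\lambda\ge\mu$, some strategies are unstable and A1 fails. \hfill$\diamond$
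\end{example}

\section{Simulation and convergence}\label{sec:algorithms}

In both algorithms below, $\bp^{(n)}$ denotes the strategy under which cycle $n$ is simulated. The convergence results therefore concern the strategies actually played.

\subsection{Truncated estimators and the search algorithm}\label{sec:search}

Fix a nondecreasing unbounded function $\varphi:[1,\infty)\to[1,\infty)$, for example $\varphi(x)=1+\log x$. Put $\Phi(x)=x\varphi(x)$, with $\Phi(\infty)=\infty$, and $\epsilon_m=1/\varphi(2^m)$. The quantities
\[
\bg_m(\bp)=\E_\bp\big[\bG\cdot\ind(W\le2^m)\big],\qquad w_m(\bp)=\E_\bp\,\Phi(W\wedge2^m)
\]
are defined for every strategy, stable or not. They involve only the first $2^m$ customers of a cycle.

\textbf{Cells.} A \emph{cell of depth $m\ge0$} is a nonempty set
\[
Q(m,\ba)=\{\bp\in\Delta\mid a_i\le2^mp_i\le a_i+1\text{ for all }i\},\qquad \ba\in\{0,\dots,2^m-1\}^k,
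\]
and we identify a cell by its index $(m,\ba)$. Its \emph{children} are the cells $Q(m+1,2\ba+\mathbf{c})$ with $\mathbf{c}\in\{0,1\}^k$; they cover it. Its \emph{base strategy} is $\bq=(\ba+\be)/(\be'\ba+k)$. Its \emph{grid points} are those of its points whose coordinates are multiples of $1/N_m$, where $N_m=2^m\lceil k2^m/\epsilon_m\rceil$.

\textbf{Testing a cell.} The algorithm runs in rounds $M=1,2,\dots$. To test a cell of depth $m$ in round $M$, simulate
\[
n_{M,m}=\Big\lceil 2\mathrm{e}^{2k}4^m\epsilon_m^{-2}\big(M+m+k\log(N_m+1)\big)\Big\rceil
\]
new cycles under its base strategy $\bq$. A cycle that exceeds $2^m$ customers is abandoned and the simulator is reset. For each grid point $\bp$ of the cell, let $\hat\bg(\bp)$ and $\hat w(\bp)$ be the averages over these cycles of
\begin{equation}\label{eq:est}
\Lambda(\bp)\,\bG\cdot\ind(W\le2^m)\quad\text{and}\quad\Lambda(\bp)\,\Phi(W\wedge2^m),\qquad\text{where }\ \Lambda(\bp)=\prod_{j=1}^{L\wedge2^m}\frac{p_{I_j}}{q_{I_j}} .
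\end{equation}
The cell \emph{passes} if it has a grid point $\bp$, called a \emph{witness}, such that
\begin{equation}\label{eq:test}
\hat w(\bp)\le M\qquad\text{and}\qquad\Gamma\big(\bp,\hat\bg(\bp)\big)\le M\epsilon_m .
\end{equation}
The first inequality prevents an unstable strategy from looking like an equilibrium because of the truncation.

\textbf{The search algorithm.} To \emph{search} a cell, test it. If it passes, search each of its children in turn, in any order. Round $M$ consists of searching the root cell $\Delta$. If that search ends, round $M+1$ begins.

When cycles are known to be finite, they can be run to completion instead of being abandoned. The algorithm is then one uninterrupted simulation, with updates at regeneration times.

\subsection{Convergence and main result}

\begin{assumption}\label{as:driven}
The game is action-driven.
\end{assumption}

\begin{assumption}\label{as:exists}
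There is an equilibrium $\bp^*$ with $\E_{\bp^*}\Phi(W)<\infty$.
\end{assumption}

\begin{theorem}\label{thm:main}
Suppose Assumptions \ref{as:driven} and \ref{as:exists} hold. Then, almost surely, some round of the search algorithm never ends, and $\bp^{(n)}$ converges to a single equilibrium $\bp^e$ satisfying $\E_{\bp^e}\Phi(W)<\infty$. If \ref{as:driven} holds and \ref{as:exists} fails, then almost surely every round ends.
\end{theorem}

The proof is in Appendix~\ref{app:search}. Assumption~\ref{as:exists} concerns one strategy, which the algorithm does not know. The system may be unstable elsewhere, and $\mathcal{E}$ may be infinite. The limit $\bp^e$ may be random and may differ from $\bp^*$.

\begin{corollary}\label{cor:A12}
In an action-driven game satisfying A1 and A2, the search algorithm with any $\varphi(x)\le x$ converges almost surely to a single equilibrium.
\end{corollary}

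\begin{remark}\label{rem:W}
The proof applies unchanged if $W$ is replaced by a larger finite statistic of the completed cycle. For example, $W=L+\sum_{j\le L}\|\vb(X_j)\|$ also guarantees that $\vb$ is integrable under the stationary law at the limit.
\end{remark}

\subsection{Utilities that depend on the strategy}\label{sec:pivot}

We now drop Assumption~\ref{as:driven} and allow the law of a cycle to depend on $\bp$ in any way.

\begin{assumption}\label{as:UI}
Every strategy is stable, and $\sup_{\bp\in\Delta}\E_\bp\big[\|\bG\|\cdot\ind(\|\bG\|>b)\big]\to0$ as $b\to\infty$.
\end{assumption}

\begin{assumption}\label{as:cont}
The differences $u_i-u_j$ are continuous on $\Delta$.
\end{assumption}

Assumption~\ref{as:UI} follows from A1 and A2, and Assumption~\ref{as:cont} is the continuity part of A3.

\textbf{The triangulation.} Let $\mathcal{T}_m$ be the $m$-th barycentric subdivision of $\Delta$, with $\mathcal{T}_0$ consisting of $\Delta$ and its faces. Take the simplices $\sigma\in\mathcal{T}_m$ in order of increasing dimension. Triangulate $\sigma\times[m,m+1]$ as the cone over $(\sigma\times\{m\})\cup(\partial\sigma\times[m,m+1])$ whose apex is the barycenter of $\sigma\times\{m+1\}$. This standard construction \cite[proof of Proposition~2.21]{Hatcher} induces $\mathcal{T}_m$ at height $m$ and $\mathcal{T}_{m+1}$ at height $m+1$. It therefore triangulates $\Delta\times[0,\infty)$. We call its $k$-dimensional simplices \emph{rooms}.

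\textbf{Labels.} The vertex $(\be_i,0)$ has label $i$. Every other vertex is labeled when it is first needed, and it keeps its label. If $(\bq,m)$ is the $t$-th such vertex, simulate $t$ complete cycles under $\bq$, and let $\hat\bg^{(t)}$ be the average of $\bG\cdot\ind(\|\bG\|\le t^{1/4})$ over them. The label is an index that minimizes $\hat g_i^{(t)}$ over $\{i\mid q_i>0\}$. In words, it is the estimated worst action in use. A \emph{door} is a $(k-1)$-dimensional simplex whose vertices carry all $k$ labels.

\textbf{The pivoting algorithm.} Start at the door $D_0=\Delta\times\{0\}$. At step $s\ge1$, enter the room that contains $D_{s-1}$ and is not the room just left. Obtain the label of its vertex outside $D_{s-1}$. Form the door $D_s$ by putting this vertex in place of the vertex of $D_{s-1}$ with the same label.

\begin{theorem}\label{thm:pivot}
Suppose Assumptions \ref{as:UI} and \ref{as:cont} hold. Then the pivoting algorithm never stops, and $\bp^{(n)}\asarrow\mathcal{S}$, where $\mathcal{S}$ is a random compact connected subset of $\mathcal{E}$. In particular, if $\mathcal{E}$ is finite or countable, then $\bp^{(n)}$ converges almost surely to a single equilibrium.
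\end{theorem}

The proof is in Appendix~\ref{app:pivot}. The theorem gives the conclusions of \cite[Theorem~5 and Corollary~6]{RS} for every game covered there, and it needs no potential.

\subsection{Discussion of assumptions}

One would most like an algorithm that converges whenever an equilibrium exists, that is, Theorem~\ref{thm:main} with $\varphi\equiv1$ and without Assumption~\ref{as:driven}. Neither improvement is possible.

A \emph{procedure} is any measurable, possibly randomized, rule that uses past observations to choose a strategy for cycle $n$ and to report a strategy $\hat\bp^{(n)}$. The two strategies may differ. The procedure observes the actions, states, and utility vectors of the simulated customers, and it has no other access to the game. We call a game \emph{bounded} if $W$ is bounded by a constant.

\begin{theorem}\label{thm:impossible}
Let $k=3$.
\begin{enumerate}[label=(\alph*)]
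\item Suppose a procedure satisfies $\hat\bp^{(n)}\asarrow\mathcal{E}$ in every bounded action-driven game. Then there is an action-driven game with $\sup_\bp\E_\bp W<\infty$, affine $\bu$, and a unique equilibrium, in which $\hat\bp^{(n)}$ converges to that equilibrium with probability zero.
\item Suppose a procedure satisfies $\hat\bp^{(n)}\asarrow\mathcal{E}$ in every bounded game with continuous $\bu$. Then there is such a game in which, almost surely, $\hat\bp^{(n)}$ has no limit.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:impossible}. Theorem~\ref{thm:main} and part (a) give an exact criterion for games with three actions. For a nondecreasing $\varphi\ge1$, some procedure converges to an equilibrium in all games satisfying \ref{as:driven} and \ref{as:exists} \emph{if and only if} $\varphi$ is unbounded. Part (a) also shows that uniform integrability in Theorem~\ref{thm:pivot} cannot be weakened to a uniformly bounded first moment. Part (b) shows that the conclusion of Theorem~\ref{thm:pivot} cannot be strengthened to convergence to a point.

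\subsection{Rate of convergence and approximate equilibrium}

The search algorithm backtracks, so we state the rate for the best strategy found so far. Let $\hat\bp^{(n)}$ be a witness of a deepest cell that has passed during the first $n$ cycles, in any round. If no cell has passed, choose it arbitrarily.

\begin{proposition}\label{prop:rate}
Suppose the game is action-driven and $\sup_\bp\E_\bp W^r\le K<\infty$ for some $r>1$. Run the search algorithm with $\varphi(x)=x^{r-1}$. Then $\hat\bp^{(n)}$ converges almost surely to the same equilibrium as $\bp^{(n)}$. Moreover, for each $\delta\in(0,1)$ there is a constant $C=C(k,r,K,\delta)$ such that, with probability at least $1-\delta$,
\[
\Gamma\big(\hat\bp^{(n)},\bu(\hat\bp^{(n)})\big)\le C\Big(\frac{\log n}{n}\Big)^{\frac{r-1}{2r+k-1}}\qquad\text{for all }n\ge2 .
\]
\end{proposition}

The proof is in Appendix~\ref{app:rate}. If all moments of $W$ are uniformly bounded, every exponent below $1/2$ is attainable, for any number of actions. By comparison, \cite[Proposition~7]{RS} obtains order $n^{-1/2}$ under a strongly convex potential.

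No procedure has a uniform guarantee with exponent above $1/2$. To see this, take $L=2$ and $\bG=(\xi,0)$, where $\xi=\pm1$ has mean either $\epsilon$ or $-\epsilon$. No strategy is an $(\epsilon/5)$-equilibrium of both games, and telling the two games apart takes order $\epsilon^{-2}$ samples.

\section{Application to work-conserving systems}\label{sec:applications}

Consider an action-driven game whose state is a vector of workloads. A customer who takes action $i$ adds a total amount of work with distribution $F_i$, independently of the past and of the arrival process. Balking corresponds to zero work. Between arrivals, the total workload decreases at rate at least one whenever it is positive. Routing and scheduling are otherwise arbitrary. Suppose that $\|\vb(x)\|\le c(1+\|x\|_1)$ for some $c$, and define the load $\rho(\bp)=\lambda\sum_ip_i\int y\,dF_i(y)$.

\begin{proposition}\label{prop:work}
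Suppose each $F_i$ has a finite moment of order $2r$ for some $r>1$. Run the search algorithm with $\varphi(x)=x^{r-1}$ or $\varphi(x)=1+\log x$.
\begin{enumerate}[label=(\alph*)]
\item If some equilibrium has $\rho(\bp^*)<1$, then $\bp^{(n)}$ converges almost surely to a single equilibrium.
\item If $\rho(\be_i)<1$ for all $i$, then such an equilibrium exists and $\sup_\bp\E_\bp W^r<\infty$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:work}. The result covers the games of \cite[Propositions~8 and~9]{RS}, with $2+\delta$ service-time moments instead of four and without their continuity hypotheses. It also allows the utility of one queue to depend on the contents of the others, in which case a potential need not exist.

\setcounter{example}{0}
\begin{example}[Continued]
Let $\lambda$ be arbitrary and suppose $\E Y^{2+\delta}<\infty$ for some $\delta>0$. By the Pollaczek--Khinchine formula, the mean workload is continuous and increasing in $p_1$, and it diverges as $\lambda p_1\uparrow\mu$. Hence there is a unique equilibrium, and its load is below one. The search algorithm converges to it without knowing the stability region. If $\E Y^2=\infty$, the mean workload is infinite for every $p_1>0$. \hfill$\diamond$
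\end{example}

\section{Games with state information}\label{sec:observable}

Suppose now, as in \cite[Section~5]{RS}, that a customer who finds state $x$ observes a signal $\psi(x)$ in a finite set $\mathcal{I}$. A behavioral strategy assigns a distribution $\bp(s)\in\Delta$ to each signal $s$. Let $\bG(s)=\sum_{j\le L}\vb(X_j)\cdot\ind(\psi(X_j)=s)$, and take $W=L+\sum_s\|\bG(s)\|$, as Remark~\ref{rem:W} permits. A stable behavioral strategy is an equilibrium if $\Gamma(\bp(s),\E_\bp\bG(s))=0$ for every $s$.

Following \cite[Section~3.5]{RS}, we regard each rule $\alpha:\mathcal{I}\to\{1,\dots,k\}$ as an action, with cycle utility $G_\alpha=\sum_sG_{\alpha(s)}(s)$. A distribution $\sigma$ over rules induces a behavioral strategy $\bp$ through its marginals. This map is linear and onto, and the law of a cycle depends on $\sigma$ only through $\bp$. Moreover,
\[
\max_\alpha\E_\bp G_\alpha-\sum_\alpha\sigma_\alpha\E_\bp G_\alpha=\sum_{s\in\mathcal{I}}\Gamma\big(\bp(s),\E_\bp\bG(s)\big).
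\]
Hence $\sigma$ is an equilibrium exactly when $\bp$ is. Applying Theorems~\ref{thm:main} and~\ref{thm:pivot} to the game over rules gives the following.

\begin{corollary}
If the game over rules satisfies \ref{as:driven} and \ref{as:exists}, the behavioral strategies played by the search algorithm converge almost surely to a single equilibrium. Suppose instead that every strategy is stable, each $\bG(s)$ is uniformly integrable over strategies, and each $\E_\bp[G_i(s)-G_j(s)]/\ell(\bp)$ is continuous in $\bp$. Then the behavioral strategies played by the pivoting algorithm converge almost surely to a connected set of equilibria.
\end{corollary}

The second statement removes the potential assumption from \cite[Theorem~10]{RS}. The price of the reduction is that there are $k^{|\mathcal{I}|}$ actions.

\section{Concluding remarks}

In action-driven games, one equilibrium with a superlinear moment is enough for almost-sure convergence to an equilibrium, and a first moment is not. The potential in the earlier theorem reflects the needs of the recursion \eqref{eq:RM}; the learning problem itself does not require it.

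Our guarantees are theoretical. The constants grow exponentially with $k$, as does the worst-case cost of black-box fixed-point computation \cite{HPV}. When a potential is known to exist, \eqref{eq:RM} is likely to be much faster. We do not claim that the exponent in Proposition~\ref{prop:rate} is optimal for a fixed $r$, and determining the optimal one is a natural next question. We also do not decide the conjectures in \cite[Appendix~D]{RS}, which concern a truncated version of \eqref{eq:RM} itself.

\begin{appendices}

\section{Proofs of the convergence results}

We use Hoeffding's inequality in the following form. The average of $n$ iid variables with values in $[-B,B]$ differs from its mean by more than $\epsilon$ with probability at most $2\exp(-n\epsilon^2/(2B^2))$.

\subsection{Proof of Theorem \ref{thm:main} and auxiliary results}\label{app:search}

Assumption~\ref{as:driven} is in force throughout this subsection.

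\begin{lemma}\label{lem:trunc}
Let $0\le j\le m$ and $\bp,\tilde\bp\in\Delta$.
\begin{enumerate}[label=(\roman*)]
\item $\|\bg_m(\bp)-\bg_m(\tilde\bp)\|\le4^m\|\bp-\tilde\bp\|_1$ and $|w_m(\bp)-w_m(\tilde\bp)|\le4^m\epsilon_m^{-1}\|\bp-\tilde\bp\|_1$. Also, $\P_\bp(W>2^m)$ is continuous in $\bp$.
\item $w_m(\bp)\uparrow\E_\bp\Phi(W)$ as $m\to\infty$, and $\|\bg_m(\bp)-\bg_j(\bp)\|\le\epsilon_jw_m(\bp)$. If $\bp$ is stable, then $\|\bg(\bp)-\bg_j(\bp)\|\le\epsilon_j\E_\bp\Phi(W)$.
\item Suppose $\bp$ lies in a cell of depth $m$ with base strategy $\bq$. Then $\|\bp-\bq\|_1\le2k2^{-m}$ and $0\le\Lambda(\bp)\le\mathrm{e}^k$. Under $\P_\bq$, the variables in \eqref{eq:est} have means $\bg_m(\bp)$ and $w_m(\bp)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $b=2^m$. Since $L>b$ implies $W>b$, the variables $\bG\cdot\ind(W\le b)$, $\Phi(W\wedge b)$, and $\ind(W>b)$ are functions of $(\omega,I_1,\dots,I_b)$. They are bounded by $b$, $b/\epsilon_m$, and $1$, respectively. The laws of $(I_1,\dots,I_b)$ under $\bp$ and $\tilde\bp$ are at total variation distance at most $b\|\bp-\tilde\bp\|_1/2$. Hence every bounded function $Z$ of these variables and $\omega$ satisfies $|\E_\bp Z-\E_{\tilde\bp}Z|\le b\sup|Z|\,\|\bp-\tilde\bp\|_1$.

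(ii) The first claim is monotone convergence. The other two follow because $\|\bG\|\le W\le\epsilon_j\Phi(W)$ on $\{W>2^j\}$.

(iii) The cell is nonempty, so $\be'\ba\le2^m$. Therefore
\[
p_i\le(a_i+1)2^{-m}=q_i(\be'\ba+k)2^{-m}\le(1+k2^{-m})q_i .
\]
This gives $\|\bp-\bq\|_1=2\sum_i(p_i-q_i)^+\le2k2^{-m}$ and $\Lambda(\bp)\le(1+k2^{-m})^{2^m}\le\mathrm{e}^k$. Now let $Z$ be $\bG\cdot\ind(W\le b)$ or $\Phi(W\wedge b)$. For each $n\le b$, the variable $Z\cdot\ind(L\wedge b=n)$ is a function of $(\omega,I_1,\dots,I_n)$. Since $\bq$ has full support, its mean under $\bp$ equals the mean under $\bq$ of its product with $\prod_{j\le n}p_{I_j}/q_{I_j}$. Summing over $n$ completes the proof.
\end{proof}

Call a test at depth $m$ \emph{accurate} if, at every grid point $\bp$ of the cell,
\[
\|\hat\bg(\bp)-\bg_m(\bp)\|\le\epsilon_m\qquad\text{and}\qquad|\hat w(\bp)-w_m(\bp)|\le1 .
\]

\begin{lemma}\label{lem:accurate}
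The probability that round $M$ contains an inaccurate test at depth $m$ is at most $(k+1)2^{k+1}\mathrm{e}^{-M-m}$. Hence, almost surely, only finitely many tests are inaccurate.
\end{lemma}

\begin{proof}
Condition on the past at the start of a test, and fix a grid point $\bp$. By Lemma~\ref{lem:trunc}(iii), each coordinate of $\hat\bg(\bp)$, and also $\epsilon_m\hat w(\bp)$, is an unbiased average of $n_{M,m}$ iid variables bounded by $2^m\mathrm{e}^k$. Each of these $k+1$ averages errs by more than $\epsilon_m$ with probability at most $2\mathrm{e}^{-M-m}(N_m+1)^{-k}$. At depth $m$ there are at most $(N_m+1)^k$ grid points, and each lies in at most $2^k$ cells. Each cell is tested at most once per round. A union bound gives the first claim. The second follows from the Borel--Cantelli lemma, since a round has finitely many tests at each depth.
\end{proof}

\begin{lemma}\label{lem:complete}
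Let $\bp^*$ be an equilibrium with $\E_{\bp^*}\Phi(W)\le K$. A round $M\ge2K+5$ in which all tests are accurate never ends.
\end{lemma}

\begin{proof}
Consider a tested cell of depth $m$ that contains $\bp^*$. Round each coordinate of $\bp^*$ up or down to a multiple of $1/N_m$, keeping the sum equal to one. Since $2^m$ divides $N_m$, this gives a grid point $\bp$ of the same cell, and $\|\bp-\bp^*\|_1\le k/N_m\le4^{-m}\epsilon_m$. By accuracy and Lemma~\ref{lem:trunc}(i),
\[
\hat w(\bp)\le w_m(\bp^*)+2\le K+2,\qquad\|\hat\bg(\bp)-\bg_m(\bp^*)\|\le2\epsilon_m .
\]
Since $\Gamma(\bp^*,\bg(\bp^*))=0$, Lemma~\ref{lem:trunc}(ii) and \eqref{eq:gap} give $\Gamma(\bp^*,\bg_m(\bp^*))\le2K\epsilon_m$. Using \eqref{eq:gap} again, with $\|\bg_m(\bp^*)\|\le2^m$, we obtain
\[
\Gamma(\bp,\hat\bg(\bp))\le2K\epsilon_m+4\epsilon_m+\epsilon_m\le M\epsilon_m .
\]
Thus the cell passes.

If the round ended, it would have tested every child of every cell that passed. Children cover their parent. By induction, the round would have tested a cell containing $\bp^*$ at every depth, which is impossible in finitely many tests.
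\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work on the event of probability one on which only finitely many tests are inaccurate. Under Assumption~\ref{as:exists}, some round never ends. Otherwise all sufficiently late rounds would contain only accurate tests, contradicting Lemma~\ref{lem:complete}. It remains to show, without using Assumption~\ref{as:exists}, that if round $M$ never ends, then $\bp^{(n)}$ converges to an equilibrium with a finite $\Phi$-moment. This also proves the last statement of the theorem.

If the search of a cell never ends, then the cell has passed, and the search of exactly one of its children starts and never ends. We thus obtain passed cells $Q_0\supseteq Q_1\supseteq\cdots$, with $Q_m$ of depth $m$. They are compact and their diameters tend to zero, so their intersection is a single point $\bp^e$. Once the search of $Q_m$ has started, every tested cell is $Q_m$ or one of its descendants. By Lemma~\ref{lem:trunc}(iii), every strategy played from then on satisfies $\|\bp^{(n)}-\bp^e\|_1\le3k2^{-m}$. Hence $\bp^{(n)}\to\bp^e$.

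Let $\bp_m$ be a witness of $Q_m$, so that $\bp_m\to\bp^e$. For large $m$ the test of $Q_m$ is accurate, and \eqref{eq:test} and \eqref{eq:gap} give
\begin{equation}\label{eq:witness}
w_m(\bp_m)\le M+1,\qquad\Gamma\big(\bp_m,\bg_m(\bp_m)\big)\le(M+2)\epsilon_m .
\end{equation}
Fix $j$. For large $m$, Lemma~\ref{lem:trunc}(ii) then yields
\[
w_j(\bp_m)\le M+1,\qquad\Gamma\big(\bp_m,\bg_j(\bp_m)\big)\le(M+2)\epsilon_m+2(M+1)\epsilon_j .
\]
Since $w_j$ and $\bg_j$ are continuous and $\epsilon_m\to0$, letting $m\to\infty$ gives
\[
w_j(\bp^e)\le M+1,\qquad\Gamma\big(\bp^e,\bg_j(\bp^e)\big)\le2(M+1)\epsilon_j .
\]
Now let $j\to\infty$. The first inequality gives $\E_{\bp^e}\Phi(W)\le M+1$. So $\bp^e$ is stable and $\bg_j(\bp^e)\to\bg(\bp^e)$. The second inequality then gives $\Gamma(\bp^e,\bg(\bp^e))=0$.
\end{proof}

\subsection{Proofs of Corollary \ref{cor:A12} and Proposition \ref{prop:rate}}\label{app:rate}

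\begin{lemma}\label{lem:exists}
Under Assumptions \ref{as:driven} and \ref{as:UI}, the function $\bg$ is continuous and an equilibrium exists.
\end{lemma}

\begin{proof}
The continuous functions $\bp\mapsto\P_\bp(W>2^m)$ decrease to zero, and by Dini's theorem they do so uniformly on $\Delta$. For every $b$,
\[
\|\bg(\bp)-\bg_m(\bp)\|\le b\,\P_\bp(W>2^m)+\E_\bp\big[\|\bG\|\cdot\ind(\|\bG\|>b)\big].
\]
Hence $\bg_m\to\bg$ uniformly, and $\bg$ is continuous. By Brouwer's theorem, some $\bp$ satisfies $\bp=\pi_\Delta(\bp+\bg(\bp))$. This means that $\bg(\bp)'(\bq-\bp)\le0$ for all $\bq\in\Delta$, so $\bp$ is an equilibrium.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:A12}]
A1 and A2 imply Assumption~\ref{as:UI}, so an equilibrium $\bp^*$ exists. They also give $\E_{\bp^*}\Phi(W)\le\E_{\bp^*}W^2<\infty$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rate}]
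An equilibrium exists by Lemma~\ref{lem:exists}, so Theorem~\ref{thm:main} applies. For each $j$, a deepest passed cell is eventually a descendant of the cell $Q_j$ in the proof of that theorem. Hence $\hat\bp^{(n)}\to\bp^e$.

By Lemma~\ref{lem:accurate} there is an integer $M_0\ge2K+5$, depending only on $k,K,\delta$, such that with probability at least $1-\delta$ all tests with $M+m\ge M_0$ are accurate. On this event, Lemma~\ref{lem:complete} shows that no round after $M_0$ occurs. Let $m$ be the greatest depth at which a cell has passed during the first $n$ cycles, with $m=-1$ if none has. Every test begun so far has depth at most $m+1$.

A cell of depth $j$ satisfies $2^j-k\le\be'\ba\le2^j$, so there are at most $(k+1)2^{j(k-1)}$ such cells. Since $\epsilon_j=2^{-j(r-1)}$, we have $n_{M,j}\le C_1(j+1)2^{2rj}$ for $M\le M_0$. Here and below, constants depend only on $k,r,K,\delta$. Summing over rounds and depths gives
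\[
n\le C_2(m+2)2^{m(2r+k-1)},\qquad\text{and hence}\qquad2^{m(2r+k-1)}\ge\frac{n}{C_3\log n}\quad(n\ge2).
\]
If $m\ge M_0$, the test that produced $\hat\bp^{(n)}$ was accurate. Then \eqref{eq:witness}, Lemma~\ref{lem:trunc}(ii), and $\ell\ge1$ give
\[
\Gamma\big(\hat\bp^{(n)},\bu(\hat\bp^{(n)})\big)\le(M_0+2+2K)2^{-m(r-1)},
\]
and the claimed bound follows. If $m<M_0$, then $n$ is bounded by a constant and the left side is at most $2K$. The bound then holds after increasing $C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pivot}}\label{app:pivot}

\begin{proof}
We first show that the path is infinite, whatever the simulation outcomes are. Give each vertex that is never labeled an arbitrary label from the support of its strategy. Then no vertex on the side $\{p_i=0\}$ has label $i$, so $D_0$ is the only door on the boundary of $\Delta\times[0,\infty)$. Every other door lies in exactly two rooms. A room that contains a door contains exactly two, because its $k+1$ vertices carry $k$ distinct labels.

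Form a graph whose nodes are the rooms and the exterior, and whose edges are the doors. The exterior has degree one, and every other node has degree zero or two. The algorithm walks from the exterior without reversing, so it never stops and never revisits a room. Each slab $\Delta\times[m,m+1]$ contains finitely many rooms. Hence the heights of the doors $D_s$ tend to infinity, and infinitely many vertices are labeled.

Next we bound the estimation error. Let $\bq^{(t)}$ be the strategy at the $t$-th vertex labeled by simulation. Given the past, each coordinate of $\hat\bg^{(t)}$ differs from its mean by more than $t^{-1/8}$ with probability at most $2\exp(-t^{1/4}/2)$. By Assumption~\ref{as:UI}, the bias caused by truncation tends to zero uniformly in the strategy. The Borel--Cantelli lemma therefore gives
\[
\delta_t=\|\hat\bg^{(t)}-\bg(\bq^{(t)})\|\asarrow0 .
\]
If this vertex has label $i$ and $q_j^{(t)}>0$, then $\hat g_i^{(t)}\le\hat g_j^{(t)}$. Since $\ell\ge1$, it follows that
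\begin{equation}\label{eq:label}
u_i(\bq^{(t)})-u_j(\bq^{(t)})\le2\delta_t .
\end{equation}

Let $\bx_s\in\Delta$ be the strategy at the vertex that enters the door at step $s$. A room in the slab $\Delta\times[m,m+1]$ projects into a simplex of $\mathcal{T}_m$, and the mesh of $\mathcal{T}_m$ tends to zero. So the diameter of the projection of $D_s$ tends to zero, and $\|\bx_{s+1}-\bx_s\|\to0$. The set $\mathcal{S}$ of limit points of a bounded sequence with vanishing increments is compact and connected, and the sequence converges to it. Each $\bp^{(n)}$ equals some $\bx_{s(n)}$ with $s(n)\to\infty$, so $\bp^{(n)}\to\mathcal{S}$.

Finally, let $\bp\in\mathcal{S}$, let $p_j>0$, and let $i$ be any action. Along a subsequence, the strategies at the vertices of $D_s$ with label $i$ converge to $\bp$. Their $j$-th coordinates are eventually positive. Their indices $t$ tend to infinity, because their heights do. By \eqref{eq:label} and Assumption~\ref{as:cont}, $u_i(\bp)\le u_j(\bp)$. Thus every action used by $\bp$ is optimal, and $\bp\in\mathcal{E}$. The last statement holds because a nonempty countable connected subset of $\Delta$ is a single point.
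\end{proof}

\section{Proofs of the negative results}

\subsection{Proof of Proposition \ref{prop:RM}}\label{app:RM}

\begin{proof}
We have $\bp'\bA\bp=0$ and $\be'\bA=\mathbf{0}'$. An equilibrium therefore satisfies $\bA\bp=\mathbf{0}$, which gives $\bp=\be/3$.

Put $\bx_n=\bp^{(n)}-\be/3$ and $V_n=\|\bx_n\|_2^2$, and let $\mathcal{F}_n$ be the history before cycle $n$. Take $N$ such that $\gamma_n\le1/6$ for $n\ge N$. Let $B_N$ be the event that $\|\bx_n\|_2\le1/6$ for all $n\ge N$ and $\bx_n\to\mathbf{0}$. It suffices to show that $\P(B_N)=0$ for every such $N$.

Fix $n\ge N$, condition on $\mathcal{F}_n$, and let $\tau=\inf\{j\ge n\mid\|\bx_j\|_2>1/6\}$. For $n\le j<\tau$ the projection in \eqref{eq:RM} is inactive, and $\|\bG^{(j)}\|_2^2=2$. Thus
\[
V_{j+1}=V_j+2\gamma_j\bx_j'\bG^{(j)}+2\gamma_j^2 .
\]
The middle term has conditional mean $2\gamma_j\bx_j'\bA\bx_j=0$, and its square is at most $8\gamma_j^2V_j$. Let $\mathcal{M}$ be the martingale formed by these terms up to time $\tau$. Put $s=2\sum_{j\ge n}\gamma_j^2$ and $a=V_n+s>0$. Then $\E V_{j\wedge\tau}\le a$, so $\mathcal{M}$ converges almost surely and in $L^2$, with $\E\mathcal{M}_\infty^2\le4sa\le4a^2$.

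The limit $Z=\lim_jV_{j\wedge\tau}$ satisfies $0\le Z\le a+\mathcal{M}_\infty$. Hence
\[
\E Z^2\le5a^2,\qquad\E Z\ge V_n+s\,\P(\tau=\infty).
\]
If $\P(\tau=\infty)\ge1/2$, then $\P(Z>0)\ge(\E Z)^2/\E Z^2\ge1/20$. On $B_N$ we have both $\tau=\infty$ and $Z=0$. In all cases, therefore, $\P(B_N\mid\mathcal{F}_n)\le19/20$. By L\'evy's zero-one law, $\P(B_N)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:impossible}}\label{app:impossible}

Both parts use the following fact. Suppose that $\theta\in[0,1)$ and that a vector $\bz$ satisfies $z_2-\max\{z_1,z_3\}=\theta-p_2$. Then
\begin{equation}\label{eq:pin}
\Gamma(\bp,\bz)=0\quad\Longrightarrow\quad p_2=\theta .
\end{equation}
Indeed, if $p_2<\theta$, then action 2 is the only best action, which forces $p_2=1$. If $p_2>\theta$, then action 2 is not a best action, which forces $p_2=0$. Both are contradictions.

\begin{proof}[Proof of part (a)]
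For $j\ge1$ let $\theta_j=4^{-j}$. Let $\beta_j:[0,1]\to[0,1]$ be continuous, equal to one at $\theta_j$, and zero outside $(\theta_j/2,2\theta_j)$. These intervals are disjoint. Define
\[
\bh(y)=(0,\ 1-y,\ 1),\qquad\bh_j(y)=\big(2\beta_j(y),\ \max\{2\beta_j(y),1\}+\theta_j-y,\ 1\big).
\]
By \eqref{eq:pin}, the only zero of $\Gamma(\bp,\bh(p_2))$ is $\be_3$, and the only zero of $\Gamma(\bp,\bh_j(p_2))$ is $(1-\theta_j,\theta_j,0)$. Moreover, for every $y$,
\begin{equation}\label{eq:summable}
\sum_j\|\bh_j(y)-\bh(y)\|\le\sum_j\big(2\beta_j(y)+\theta_j\big)\le3 .
\end{equation}
Choose $\eta_j\in(0,2^{-j}]$ smaller than half the minimum of $\Gamma(\bp,\bh_j(p_2))$ over $\{p_1\le1/2\}$. Let $\bZ_0=\mathbf{0}$. For $j\ge1$, let $\bZ_j$ be the value of $\bh_j$ at the fraction of $I_1,\dots,I_{b_j}$ that equal 2. By uniform continuity and Chebyshev's inequality, we can choose integers $b_1<b_2<\cdots$ such that
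\[
\E_\bp\|\bZ_j-\bh_j(p_2)\|\le\eta_j\qquad\text{for all }\bp .
\]

We now define a game $\mathcal{G}$ in terms of numbers $\delta_j>0$ to be chosen. Each cycle draws an integer $J\ge0$, independently of the actions, with $\P(J=j)=\delta_j$ for $j\ge1$. If $J=0$, then $L=1$ and $\bG=\mathbf{0}$. If $J=j\ge1$, then $L=b_j+1$. In that case the last customer has utility vector $(\bZ_j-\bZ_{j-1})/\delta_j$, and all the others have utility vector zero. Finitely many counters in the state realize these dynamics. The state can also carry the last utility vector, so one fixed function $\vb$ serves for all choices of the parameters.

Let $\mathcal{G}_j$ be the game in which values $J>j$ are replaced by 0. It is bounded and action-driven, and it depends only on $\delta_1,\dots,\delta_j$. Its mean cycle utility is $\E_\bp\bZ_j$. By \eqref{eq:gap} and the choice of $\eta_j$, its equilibria form a compact subset of $\{p_1>1/2\}$.

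Set $n_0=0$ and proceed by induction. Let $\delta_j=2^{-j-1}/(b_j+n_{j-1})$. By the hypothesis on the procedure, we can then choose $n_j>n_{j-1}$ such that, in $\mathcal{G}_j$, we have $\hat p_1^{(n_j)}>1/2$ with probability at least $1-2^{-j}$.

In $\mathcal{G}$, the mean cycle length $\ell=1+\sum_j\delta_jb_j\le3/2$ does not depend on $\bp$. By \eqref{eq:summable} and $\sum_j\eta_j\le1$, the quantity $\E_\bp\|\bG\|=\sum_j\E_\bp\|\bZ_j-\bZ_{j-1}\|$ is bounded uniformly in $\bp$, and
\[
\bg(\bp)=\lim_{j\to\infty}\E_\bp\bZ_j=\bh(p_2).
\]
Thus $\bu$ is affine and $\be_3$ is the unique equilibrium.

Run the procedure on $\mathcal{G}$ and $\mathcal{G}_j$ with common randomness. The runs agree for $n_j$ cycles unless one of these cycles has $J>j$. That event has probability at most $n_j\sum_{i>j}\delta_i\le2^{-j}$. Hence, in $\mathcal{G}$, we have $\P(\hat p_1^{(n_j)}\le1/2)\le2^{1-j}$. By the Borel--Cantelli lemma, almost surely $\hat p_1^{(n_j)}>1/2$ for all large $j$, so $\hat\bp^{(n)}$ does not converge to $\be_3$.
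\end{proof}

\begin{proof}[Proof of part (b)]
For $\theta\in[1/8,1/4]$ and a continuous $s:[0,1]\to\mathbb{R}$, define a game $\mathcal{G}(s,\theta)$ with $L=2$. The first customer has utility vector zero. The second finds the state $1+\xi$, where $\xi$ is an independent Bernoulli$(\theta)$ variable, and has utility vector
\[
\big(s(p_2),\ \max\{s(p_2),0\}+\xi-p_2,\ 0\big).
\]
The game is bounded and $\bu$ is continuous. By \eqref{eq:pin}, its unique equilibrium is $(1-\theta,\theta,0)$ if $s(\theta)>0$, and $(0,\theta,1-\theta)$ if $s(\theta)<0$. We run the procedure on all these games with common randomness, taking $\xi=\ind(V_n\le\theta)$ in cycle $n$ for iid uniform variables $V_n$.

We construct games $\mathcal{G}_j=\mathcal{G}(s_j,\theta_j)$ with $\theta_j\in(1/8,1/4)$ and $s_j(\theta_j)=(-4)^{-j}$. Start with $s_1\equiv-1/4$, $\theta_1=1/5$, and $n_0=0$. Given $\mathcal{G}_j$, choose $n_j>n_{j-1}$ such that, in this game, $\hat\bp^{(n_j)}$ is within $1/8$ of the equilibrium with probability at least $1-2^{-j}$.

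In $\mathcal{G}_j$, the laws of the played coordinates $p_2^{(1)},\dots,p_2^{(n_j)}$ have only countably many atoms. Choose $\theta_{j+1}\in(1/8,1/4)$ that is not one of these atoms and satisfies
\[
|\theta_{j+1}-\theta_j|\le2^{-j-1}/n_j,\qquad|s_j(\theta_{j+1})|\le2\cdot4^{-j}.
\]
Then choose an open interval $U_j\ni\theta_{j+1}$ that these played coordinates visit with probability at most $2^{-j-1}$. Obtain $s_{j+1}$ by adding to $s_j$ a continuous function that vanishes outside $U_j$, has absolute value at most $3\cdot4^{-j}$, and makes $s_{j+1}(\theta_{j+1})=(-4)^{-j-1}$. Then $\theta_j\to\theta\in[1/8,1/4]$, and $s_j$ converges uniformly to a continuous function $s$.

Let $B_j$ be the event that, during the first $n_j$ cycles of $\mathcal{G}_j$, some played coordinate $p_2$ lies in $U_j$ or some $V_n$ lies in the closed interval between $\theta_j$ and $\theta_{j+1}$. Then $\P(B_j)\le2^{-j}$. Off $B_j$, the runs on $\mathcal{G}_j$ and $\mathcal{G}_{j+1}$ agree for $n_j$ cycles. Almost surely only finitely many $B_j$ occur, and no $V_n$ equals $\theta$.

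For all large $j$, therefore, the runs on $\mathcal{G}_j,\mathcal{G}_{j+1},\dots$ agree for $n_j$ cycles. In those cycles the played coordinates avoid $\bigcup_{i\ge j}U_i$, outside which $s=s_j$, and $\ind(V_n\le\theta)=\ind(V_n\le\theta_j)$. So the run on $\mathcal{G}(s,\theta)$ agrees with them as well. Apply the Borel--Cantelli lemma once more, to the events that define $n_j$. In $\mathcal{G}(s,\theta)$ we obtain, almost surely, $\hat p_1^{(n_j)}\ge5/8$ for all large even $j$ and $\hat p_1^{(n_j)}\le1/8$ for all large odd $j$.
\end{proof}

\section{Proof of Proposition \ref{prop:work}}\label{app:work}

We use two results on random walks, each valid for $s\ge1$. First, if the increments have a positive finite mean and their negative part has a finite $s$-th moment, then the first passage time above zero has a finite $s$-th moment \cite[Theorem~3.3.1]{Gut}. Second, if the increments and a stopping time both have finite $s$-th moments, then so does the stopped sum \cite[Theorem~1.5.2]{Gut}.

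\begin{proof}
Fix $\bp$ with $\rho(\bp)<1$. Let $\bar Y$ be drawn from $\sum_ip_iF_i$ with probability $1-\delta$, and from the convolution $F_1*\cdots*F_k$ with probability $\delta$. Choose $\delta>0$ so small that $\lambda\E\bar Y<1$.

The set $U=\{\bq\in\Delta\mid q_i\ge(1-\delta)p_i\text{ for all }i\}$ is a neighborhood of $\bp$ in $\Delta$. Every $\bq\in U$ has the form $(1-\delta)\bp+\delta\tilde\bp$ with $\tilde\bp\in\Delta$. Hence, under $\bq$, the work of a customer is stochastically smaller than $\bar Y$. This is the domination used in the proof of \cite[Proposition~8]{RS}. Couple the work of customer $j$ below an iid copy $\bar Y_j$ of $\bar Y$. Let $A_j$ be the time from arrival $j$ to arrival $j+1$, and put
\[
\bar L=\inf\Big\{n\ge1\ \Big|\ \sum_{j\le n}(A_j-\bar Y_j)>0\Big\},\qquad\bar B=\sum_{j\le\bar L}\bar Y_j .
\]
The two quoted results show that $\bar L$ and $\bar B$ have finite moments of order $2r$.

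If $L>n$, the system is busy from arrival 1 until arrival $n+1$, so
\[
0<\|X_{n+1}\|_1\le\sum_{j\le n}(\bar Y_j-A_j).
\]
Hence $L\le\bar L$, and $\|X_j\|_1\le\bar B$ for all $j\le L$. It follows that $W\le\bar L\,\big(1+c(1+\bar B)\big)$. By the Cauchy--Schwarz inequality, $\sup_{\bq\in U}\E_\bq W^r<\infty$.

For (a), apply this with $\bp=\bp^*$. Assumption~\ref{as:exists} holds for either choice of $\varphi$, and Theorem~\ref{thm:main} applies. For (b), every strategy has load below one, and finitely many of the neighborhoods $U$ cover $\Delta$. Thus $\sup_\bp\E_\bp W^r<\infty$, and Lemma~\ref{lem:exists} provides an equilibrium.
\end{proof}

\end{appendices}

\end{document}
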